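\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\T}{\mathbb{T}}

\title{Ladders without Snakes: a Short Treewidth Story}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A ladder of length $k$ in a graph is an induced $2\times(k+1)$ grid in which
only the four corners may have outside neighbours. Marchand et al.\ and,
independently, Chaplick et al.\ showed that shortening a ladder to length 4
preserves treewidth. The latter showed that length 3 suffices if the treewidth
is at least 4. We prove both statements at once, in about a page, by applying
the Helly property of subtrees to the rungs of the ladder. The same argument
gives the tightness of the bounds and the known application to display graphs
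in phylogenetics, and it extends to ladders with any number of rails.
\end{abstract}

\section{Introduction}

The theorem in this article has twice been prompted by biology. In
phylogenetics, two evolutionary trees on the same species can be glued along
their leaves to form a \emph{display graph}~\cite{BL}. A run of species that
appears in the same order in both trees, called a \emph{common chain}, becomes
a ladder in this graph. Algorithms routinely truncate such chains~\cite{AS},
and Kelk, Stamoulis and Wu~\cite{KSW} asked whether truncation to a constant
length can preserve the treewidth. In RNA folding the helices are ladders, and
one would like a tree decomposition computed for short helices to serve for
long ones too.

Marchand, Will, Berkemer, Ponty and Bulteau~\cite[Theorem 2]{MWBPB}, working on
RNA, were the first to prove that a ladder of length at least 4 can be
lengthened without changing the treewidth. Chaplick, Kelk, Meuwese, Mihal\'ak
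and Stamoulis~\cite[Theorems 2 and 3]{CKMMS}, working on phylogenetics, proved
this independently. They added that length 3 is enough when the treewidth is at
least 4, and that both constants are optimal.

In this article we give one short proof of both bounds. We take an optimal tree
decomposition and ask whether some bag meets every rung. If so, renaming two
rungs brings all four corners into that bag, and a ladder of any length can be
hung from it. If not, the Helly property gives two rungs that never share a
bag. A place falls vacant where the first of them leaves the decomposition, and
one vacant place is enough to pass a ladder of any length through.

This compares with the earlier proofs as follows. The proof in~\cite{CKMMS}
chooses an extremal decomposition and follows the bags containing individual
ladder vertices, the \emph{snakes}, through four cases with subcases. It needs
further arguments for disconnecting ladders and for treewidth~3. The proof
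in~\cite{MWBPB} is the closest to ours, and our two outcomes are its ``clique''
and ``diagonal'' cases. It treats treewidth at most 3 separately, by
contracting the rungs and excluding a $K_5$ minor. For larger treewidth it asks
whether a bag contains a \emph{hop-edge}, a pair of distant vertices on
opposite rails. It also relies on auxiliary results about safe and
inclusion-minimal separators. Both articles contract parts of the ladder to
collect four corners in a bag, and both insert paths of bags to accommodate new
rungs. We claim neither device.

What is new here is the case distinction, which removes the remaining steps.
First, a bag meeting every rung supplies both the four corners and the
inequality $tw(G)\geq 4$, so small treewidth needs no argument of its own.
Second, the absence of such a bag immediately separates two whole rungs, so we
never examine which individual vertices share a bag. Third, a single renaming
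prepares the decomposition for the insertion, so no separator or decomposition
has to be chosen minimal in any sense other than width.

Sections~\ref{sec:prelim} and~\ref{sec:results} contain the entire proof. The
later sections treat tightness, display graphs and wider ladders.

\medskip
\noindent
\emph{Author's note.} Applying the Helly property to connected sets is the
standard argument for the easy half of the bramble theorem~\cite{ST}, and the
$K_5$ step of~\cite{MWBPB} is a precursor of our use of it on rungs. The finer
points of our account of~\cite{MWBPB} are given from memory; none of our proofs
depends on that article. Numbered references to~\cite{CKMMS} follow its
extended arXiv version.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple. A \emph{tree decomposition} of $G$ is a tree $\T$
whose nodes carry subsets of $V(G)$, called \emph{bags}, such that
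\begin{description}
\item[(tw1)] every vertex lies in a bag;
\item[(tw2)] the two ends of every edge lie together in a bag;
\item[(tw3)] the bags containing any given vertex form a subtree of $\T$.
\end{description}
We do not distinguish a node from its bag. The \emph{width} is the largest bag
size minus one, and the \emph{treewidth} $tw(G)$ is the least width of a tree
decomposition of $G$. Taking a minor cannot increase the treewidth, and
subdividing an edge does not change it.

For $A\subseteq V(G)$, let $\T(A)$ consist of the bags that meet $A$. By (tw2)
and (tw3), \emph{if $A$ induces a connected subgraph then $\T(A)$ is a
subtree}. We also use the \emph{Helly property}: finitely many pairwise
intersecting subtrees of a tree have a common node. (Root the tree. Among the
top nodes of the subtrees, a deepest one lies in all of them.)

A \emph{ladder of length $k$} consists of two disjoint paths $u_0\ldots u_k$
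and $v_0\ldots v_k$, its \emph{rails}, and the edges $R_i=\{u_i,v_i\}$ for
$0\leq i\leq k$, its \emph{rungs}. The vertices of $R_0\cup R_k$ are its
\emph{corners} and the others are \emph{inner}. A graph $G$ \emph{contains} the
ladder if the ladder is an induced subgraph and no inner vertex has a neighbour
outside it. To \emph{lengthen} the ladder is to insert new rungs between two
consecutive ones, subdividing the rails accordingly. Up to isomorphism it does
not matter where they are inserted.

List the vertices of a ladder as $u_0,v_0,u_1,v_1,\ldots$ and take all triples
of consecutive entries:
\[
\{u_0,v_0,u_1\},\quad \{v_0,u_1,v_1\},\quad \{u_1,v_1,u_2\},\quad\ldots,\quad
\{v_{k-1},u_k,v_k\}.
\]
This path of bags is a tree decomposition of the ladder, which we call its
\emph{sweep}. Its first bag contains the first rung and its last bag contains
the last rung.

\section{Results}
\label{sec:results}

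\begin{theorem}[\cite{CKMMS,MWBPB}]
\label{thm:main}
Let $G$ contain a ladder of length $k$, where either $k\geq 4$, or $k=3$ and
$tw(G)\geq 4$. If $G'$ is obtained by lengthening this ladder by any amount,
then $tw(G')=tw(G)$.
\end{theorem}

\begin{proof}
Let $\T$ be a tree decomposition of $G$ of width $t=tw(G)$. Since $G$ is a
minor of $G'$, it suffices to find a tree decomposition of $G'$ whose bags have
size at most $t+1$. Each $\T(R_i)$ is a subtree, so by the Helly property one
of the following cases holds.

\medskip
\noindent
\textbf{Case 1. Some bag $B$ meets every rung.}
Write $R_0=\{x,y\}$ with $x\in B$. In every bag, rename both vertices of $R_1$
to $y$ (see Fig.~\ref{fig:rename}). This preserves (tw3), because
$R_1\cup\{y\}$ is connected. As $B$ met $R_1$, it now contains all of $R_0$.
The rungs $R_0,R_1,R_{k-1},R_k$ are distinct, so we can do the same at the
other end, using $R_{k-1}$ to bring all of $R_k$ into $B$. Delete any remaining
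inner vertices from all bags. No bag has grown, and we have a tree
decomposition of $G$ minus the inner vertices in which $B$ contains all four
corners.

Take the sweep of the lengthened ladder, add the two corners in $R_k$ to each
of its bags, and make its first bag adjacent to $B$. The two decompositions
share only the corners, which lie in both of the joined bags, so this is a tree
decomposition of $G'$. The new bags have size at most 5. Finally, $5\leq t+1$:
for $k=3$ this is assumed, and for $k\geq4$ it holds because $B$ originally met
$k+1$ disjoint rungs.

\medskip
\noindent
\textbf{Case 2. $\T(R_i)$ and $\T(R_j)$ are disjoint for some $i<j$.}
Let $BB'$ be the first edge of the shortest path in $\T$ from $\T(R_i)$ to
$\T(R_j)$. This edge splits $\T$ into a \emph{left} part, containing
$B\in\T(R_i)$ and the rest of $\T(R_i)$, and a \emph{right} part, containing
$B'$ and $\T(R_j)$. By (tw2) we have $j\geq i+2$. Put
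\[
P=\{u_{i+1},\ldots,u_{j-1}\},\qquad Q=\{v_{i+1},\ldots,v_{j-1}\},\qquad
S=(B\cap B')\setminus(P\cup Q).
\]
The subtrees $\T(P)$ and $\T(Q)$ each meet both $\T(R_i)$ and $\T(R_j)$, so
each contains $B$ and $B'$. Thus $B$ has a vertex in each of $P$, $Q$ and
$R_i$. None of these three is in $S$, as $B'$ misses $R_i$. Hence
$|S|+3\leq t+1$.

Rename all vertices of $P$ to $u_i$ in the left part and to $u_j$ in the right
part. Likewise rename all vertices of $Q$ to $v_i$ on the left and to $v_j$ on
the right. The bags containing $u_i$ are now its old bags together with the
left part of $\T(P)$. These two subtrees share a bag that covered the edge
$\{u_i,u_{i+1}\}$, so (tw3) holds for $u_i$, and in the same way for
$v_i,u_j,v_j$. No bag has grown, and we have a tree decomposition of
$G-(P\cup Q)$ with $R_i\subseteq B$, $R_j\subseteq B'$ and $B\cap B'=S$.

The graph $G'$ arises from $G-(P\cup Q)$ by adding a ladder of suitable length
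with first rung $R_i$ and last rung $R_j$. Take the sweep of that ladder, add
$S$ to each of its bags, and insert this path between $B$ and $B'$. The
vertices that occur in both the left and the right part are those of $S$, and
they lie in every new bag. Also $R_i$ lies in $B$ and in the first new bag, and
$R_j$ lies in the last new bag and in $B'$. So this is a tree decomposition of
$G'$, and the new bags have size $|S|+3\leq t+1$.
\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[label distance=3pt,
  vx/.style={draw,circle,fill=white,inner sep=0pt,minimum size=6pt}]
\draw[line width=13pt,black!15,line cap=round,line join=round]
  (0,0)--(1.3,0)--(1.3,1) (5.2,1)--(3.9,1)--(3.9,0);
\draw (0,0)--(5.2,0) (0,1)--(5.2,1);
\foreach \n in {0,...,4}{
  \draw (1.3*\n,0)--(1.3*\n,1);
  \node[vx,label=above:{$u_{\n}$}] at (1.3*\n,1) {};
  \node[vx,label=below:{$v_{\n}$}] at (1.3*\n,0) {};
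}
\foreach \n/\y in {0/1,1/1,2/0,3/1,4/0}{
  \node[vx,fill=black] at (1.3*\n,\y) {};
}
\end{tikzpicture}
\caption{Case 1, with the vertices of $B$ in black. After renaming $R_1$ to
$v_0$ and $R_3$ to $u_4$, the bag $B$ contains all four corners.}
\label{fig:rename}
\end{figure}

Read backwards, the theorem says that any longer ladder can be shortened to
length 4 without changing the treewidth, and this can be repeated until no
longer ladder remains. Apart from the last sentence of Case 1, the proof uses
only $k\geq3$, and Case 1 forces $t\geq k$. We record the consequence for later
use.

\begin{observation}
\label{obs:three}
Suppose that lengthening a ladder of length 3 increases the treewidth of $G$.
Then $tw(G)=3$, and $G$ minus the inner vertices has a tree decomposition of
width 3 in which the four corners form a bag.
\end{observation}

\section{Tightness}
\label{sec:tight}

Neither constant in Theorem~\ref{thm:main} can be lowered. This is due
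to~\cite[Section 4]{CKMMS}, and we include short verifications. For upper
bounds, note that an independent set $I$ gives a \emph{star decomposition}: a
central bag $V(G)\setminus I$, adjacent to the closed neighbourhood of each
vertex of $I$.

\begin{lemma}
Some graph of treewidth 3 contains a ladder of length 3 whose lengthening by
one rung increases the treewidth.
\end{lemma}

\begin{proof}
Let $G_k$ be a ladder of length $k$ with the extra edges $\{u_0,u_k\}$ and
$\{v_0,v_k\}$. Subdividing these two edges makes the ladder induced, so it
suffices to compare $G_3$ and $G_4$. The graph $G_3$ is the cube. It has a
$K_4$ minor, and $I=\{v_0,u_1,v_2,u_3\}$ gives a star decomposition of width 3.

Consider any tree decomposition of $G_4$. A bag that meets every rung has at
least five vertices. If there is no such bag, choose $R_i$, $R_j$ and $B$ as in
Case~2. These rungs are not adjacent, so deleting them cuts the two rail cycles
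into four disjoint paths, each adjacent to both rungs. As in Case 2, $B$ meets
all four paths as well as $R_i$. Hence $tw(G_4)\geq4$.
\qed
\end{proof}

The graphs in the next proof, and the family of sets used for the lower bound,
are those of~\cite[Lemma 6]{CKMMS}.

\begin{lemma}
For each $t\geq3$, some graph of treewidth $t$ contains a ladder of length~2
whose lengthening by one rung gives treewidth $t+1$.
\end{lemma}

\begin{proof}
Let $H_k$ consist of a ladder of length $k$, a clique $C$ of $t-2$ vertices
joined to all four corners, and a vertex $z$ joined to $C\cup\{u_0,u_k\}$. In
$H_2$, the set $I=\{z,v_0,u_1,v_2\}$ gives a star decomposition of width $t$.
Contracting $R_1\cup R_2$ creates a $K_{t+1}$ together with $C\cup R_0$, so
$tw(H_2)=t$.

In $H_3$, consider the singletons of $C$, the sets $\{u_0\}$ and $\{v_0,v_1\}$,
and the three unions of two of the pairs $\{u_1,u_2\}$, $\{v_2,v_3\}$,
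$\{u_3,z\}$. All these sets are connected. The first $t$ are mutually adjacent,
and each of them is adjacent to two of the pairs and hence to every union. Any
two unions overlap. By the Helly property, every tree decomposition has a bag
meeting all the sets. This takes $t$ vertices for the first $t$ sets and two
more for the unions, so $tw(H_3)\geq t+1$. For equality, start from the bag
$C\cup R_0\cup R_3$, attach the closed neighbourhood of $z$, and attach the
sweep as in Case 1.
\qed
\end{proof}

\section{Returning to the problem from phylogenetics}

An \emph{unrooted binary phylogenetic tree} on $X$ is a tree with leaf set $X$
whose other vertices have degree 3. The \emph{display graph} of two such trees
is their union, where they share exactly the vertices of $X$. For $k\geq3$,
distinct leaves $x_0,\ldots,x_k$ form a \emph{common chain} if in each tree
their neighbours $p_0,\ldots,p_k$ form a path in this order, except that
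$p_0=p_1$ and $p_{k-1}=p_k$ are allowed. We \emph{reduce the chain to four
leaves} by deleting $x_2,\ldots,x_{k-2}$ from both trees and suppressing their
neighbours.

Theorem~\ref{thm:main} already shows that keeping five leaves is safe, which
answers the question of~\cite{KSW}. Observation~\ref{obs:three} recovers the
sharper bound of~\cite[Theorem 4]{CKMMS}.

\begin{theorem}[\cite{CKMMS}]
Reducing a common chain to four leaves preserves the treewidth of the display
graph.
\end{theorem}

\begin{proof}
If $p_0=p_1$ in one of the trees, subdivide the edge at $x_0$ and let the new
vertex be $p_0$. Do likewise at $x_k$, and then suppress the leaves of the
chain in the display graph. The treewidth is unchanged, and the chain has
become a ladder of length $k$ with one rail in each tree. Let $G$ be the graph
obtained in this way from the reduced trees, and let $L$ be its ladder of
length 3. Suppose that lengthening $L$ increases the treewidth. By
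Observation~\ref{obs:three}, $tw(G)=3$, and $G^\circ=G-(R_1\cup R_2)$ has a
decomposition of width 3 with a bag $B=R_0\cup R_3$.

Suppose some corner, say $v_3$, has no neighbour outside $L$. Delete it from
all bags, and attach the sweep of the longer ladder to $B$ as in Case 1, but
adding only the corner $u_3$ to its bags. The width is 3, a contradiction.

So every corner has a subtree of its own tree hanging from it. These four
subtrees make up $G-L$, and each shares a leaf with a subtree from the other
tree. This leaves three possibilities.
\begin{enumerate}
\item $G-L$ is connected. Then making $B$ a clique in $G^\circ$ creates a $K_5$
minor, although our decomposition of width 3 remains valid.
\item $G-L$ has two components, attached to $\{u_0,v_3\}$ and to $\{v_0,u_3\}$.
Then $G$ has as a minor the Wagner graph, an 8-cycle with its four long
diagonals, which has treewidth 4~\cite{APC}.
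\item $G-L$ has two components, attached to $R_0$ and to $R_3$. Then $G^\circ$
has two components, each of treewidth at most 3. Decompose them separately, and
join a bag containing $R_0$ to a bag containing $R_3$ by the sweep of the
longer ladder. The width is at most 3.
\end{enumerate}
Each possibility is a contradiction.
\qed
\end{proof}

\section{Discussion and future work}

First, the proof of Theorem~\ref{thm:main} is an algorithm. It accepts any tree
decomposition of $G$, optimal or not, renames or deletes some vertices, and
adds one path of bags without increasing the width.

Second, Chaplick et al.~\cite{CKMMS} ask whether the theorem extends to richer
repetitive structures. Let $F$ be a connected graph on $r$ vertices. An
\emph{$F$-ladder of length $k$} has copies $R_0,\ldots,R_k$ of $F$ as rungs,
and $r$ rails that join corresponding vertices of consecutive copies.
Containment and lengthening are defined as before. When $F$ is a path, this is
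the $r\times(k+1)$ grid.

\begin{theorem}
\label{thm:wide}
Let $G$ contain an $F$-ladder of length $k$, where either $k\geq2r$, or
$k=2r-1$ and $tw(G)\geq2r$. Then lengthening it preserves the treewidth.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:main}. List the vertices rung by rung,
in the same order within each rung, and let the sweep consist of the sets of
$r+1$ consecutive entries. In Case 2 there are $r$ rail segments in place of
$P$ and $Q$. The bag $B$ meets all of them and $R_i$, so $|S|+r+1\leq t+1$, and
the construction is otherwise unchanged.

In Case 1, consider the subgraph induced by the first $r$ rungs. A set of fewer
than $r$ vertices misses one of its rungs and one of its rails, and so does not
separate $R_0$ from $B$. By Menger's theorem, this subgraph contains $r$
disjoint paths from $R_0$ to $B$. Rename the vertices of each path to its end
in $R_0$. Do the same for $R_k$ within the last $r$ rungs, which are disjoint
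from the first $r$. Now $B\supseteq R_0\cup R_k$, and we finish as before. The
new bags have size at most $2r+1$. This is at most $t+1$, either by assumption
or because $B$ met $k+1$ rungs.
\qed
\end{proof}

Finally, Section~\ref{sec:tight} shows that the bounds of
Theorem~\ref{thm:wide} are optimal for $r=2$. We leave open the optimal length
for $r\geq3$, and how it depends on $F$.

\end{document}
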